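# Ancillary Complements of the Maximum Likelihood Estimator: Algebraic Models, Sufficient Statistics, and the Problem of the Nile

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum likelihood (ML) estimator is in general not a sufficient statistic. Fisher showed that, in location and scale models, the lost information is recovered by conditioning on an ancillary statistic. In his 1936 "problem of the Nile," he asked whether this can be done in general. We prove that it can be done in regular *algebraic* models, in which the density satisfies a linear differential system whose coefficients are polynomials in the parameter. For $d$ parameters and $n\ge 2d+1$ i.i.d. observations, either the ML estimator is sufficient, or there is an exactly ancillary, nonrandomized statistic that together with the ML estimator determines the sample up to order. In the latter case, the ML estimator has a conditional density, and the conditional problems recover the Fisher information and the reproducing kernel of the full sample exactly. For algebraic curved exponential families whose natural statistic has an analytic density, no condition on the sample size is needed. An analytic counterexample shows that the algebraic hypothesis cannot be dropped.

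**Index Terms.** Ancillary statistic, sufficient statistic, problem of the Nile, maximum likelihood, curved exponential family, minimum variance estimation, RKHS.

## I. Introduction

Let $\mathbf y$ be an observation with probability density function (pdf) $f(\mathbf y;\mathbf x)$, where the unknown parameter $\mathbf x$ ranges over a $d$-dimensional set $\mathcal X$. We ask whether the estimation of $\mathbf x$ can be reduced, without any loss, to a problem with a $d$-dimensional observation. More precisely, given an estimator $T(\mathbf y)$, we look for a statistic $A(\mathbf y)$ whose distribution does not depend on $\mathbf x$ and such that $(T,A)$ is sufficient. Such a statistic is called an *ancillary complement* of $T$.

### A. State of the Art and Motivation

Jung, Schmutzhard, and Hlawatsch [1] proved two invariance results for minimum variance estimation (MVE). First, passing to a sufficient statistic preserves the reproducing kernel Hilbert space (RKHS) of an estimation problem, and hence its Barankin bounds. Second, in an exponential family, shrinking the parameter set preserves the Barankin bound as long as the reference parameter remains an interior point. These results leave aside the common situation in which the parameter obeys nonlinear equality constraints or the model is not exponential. There, a $d$-dimensional sufficient statistic typically does not exist.

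Fisher's remedy was to condition on an ancillary complement, which he did for location and scale models [2]. In [3], he posed the general question as a parable. A village must divide its land so that the yields of the lots are in prescribed proportions, whatever the height of the Nile. The lots correspond to the values of an ancillary statistic, and the purpose of the division is to recover the information lost by the estimator.

To our knowledge, exact complements of a nonsufficient ML estimator have been found only in transformation models and in special examples; see [4], [5]. The general theory uses approximate ancillaries [6], [7]. The division problem itself is solvable for finitely many parameter values [8], [9], but not for all infinite families [10], [11].

For exponential families with polynomial constraints, Wijsman [12] constructed unbiased estimators of zero by means of differential operators. This led to a theory of randomized similar tests [13], and nonrandomized constructions were given for the Behrens–Fisher model [14], [15]. These results do not provide complements. Kagan and Malinovsky [16] list as open even the existence of an ancillary function of the minimal sufficient statistic in the bivariate normal model with unknown correlation, a version of the Nile problem due to Flatto and Shepp [17].

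### B. Contribution and Outline

Our main result, Theorem IV.1, states that the ML estimator has an exact ancillary complement in every regular algebraic model once $n\ge 2d+1$. Neither a group structure nor an exponential form is assumed. The complement is continuous almost everywhere, and the ML estimator has a conditional pdf. This is an existence result: the complement is not unique, and we do not claim that it is smooth.

The proof combines four existing ideas with a geometric analysis of the likelihood equation.

- The parameter is eliminated by a dimension count of the kind used for holonomic functions [18], [19].
- The resulting differential operators give unbiased estimators of zero, as in [12].
- Distant digits of the estimator mask the remaining data, as in the one-time pad [20].
- Randomization is removed by an iteration in the spirit of convex integration [21].

Section II introduces algebraic models. Section III constructs complements for a general class of statistics. Section IV treats the ML estimator and draws consequences for MVE. Section V considers curved exponential families and gives the counterexample. The longer proofs are in the appendices.

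### C. Notation and Basic Definitions

"Analytic" means real analytic. Null sets and "almost everywhere" (a.e.) refer to Lebesgue measure, which is denoted by $|\cdot|$. We write $\mathbb Z_k$ for the integers modulo $k$, $\mathbf e_j$ ($j\in\mathbb Z_k$) for the unit vectors of $\mathbb R^k$, and $\mathbf 1$ for their sum. The total variation distance of two laws is the supremum of their difference over all events.

A function on an open set $W$ is *piecewise analytic* if it is analytic on an open subset of full measure. We use three kinds of such functions.

- A *label* is a piecewise analytic map $W\to\mathbb Z_k$, i.e., one that is locally constant on an open subset of full measure.
- A *rule* is a piecewise analytic map $W\to\mathbb R^k$ whose entries are a.e. positive and sum to one. It describes a randomized label.
- A *cutoff* is a compactly supported, piecewise analytic function with values in $[0,1]$ and as many continuous derivatives as required (always finitely many).

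For a compact set inside an open set, a cutoff equal to one near the former and supported in the latter can be built from piecewise polynomial bumps.

## II. Fundamentals

Throughout, $f(\cdot;\mathbf x)$ is positive and analytic on a connected open set $\Omega\subseteq\mathbb R^M$ and vanishes outside $\Omega$, for every $\mathbf x\in\mathcal X\subseteq\mathbb R^N$. The corresponding probability measures $\mathsf P_{\mathbf x}$ therefore have the same null sets.

### A. Review of the RKHS Approach to MVE

Fix $\mathbf x_0\in\mathcal X$ and let $\rho(\mathbf y,\mathbf x)=f(\mathbf y;\mathbf x)/f(\mathbf y;\mathbf x_0)$. The kernel of the estimation problem is
$$
R(\mathbf x_1,\mathbf x_2)=\mathsf E_{\mathbf x_0}\{\rho(\mathbf y,\mathbf x_1)\rho(\mathbf y,\mathbf x_2)\}. \tag{1}
$$
Suppose it is finite. Then the smallest variance at $\mathbf x_0$ among estimators with mean function $\gamma$ is the Barankin bound $\|\gamma\|^2_{\mathcal H(R)}-\gamma^2(\mathbf x_0)$; see [1]. An estimator that minimizes the variance for its mean function at every parameter value is a uniformly minimum variance (UMV) estimator.

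If only a statistic $T$ is retained, $\rho$ is replaced by $\mathsf E_{\mathbf x_0}\{\rho\,|\,T\}$. This strictly decreases $R(\mathbf x,\mathbf x)$ for some $\mathbf x$, unless $T$ is sufficient.

### B. Algebraic Models

**Definition II.1.** A model is *algebraic of dimension $d\ge1$* if the following two conditions hold.

- The set $\mathcal X$ is contained in a real algebraic set of dimension at most $d$.
- The pdf $f$ is the first entry of a vector $\mathbf F(\mathbf y;\mathbf x)\in\mathbb R^K$, analytic in $\mathbf y$, such that
$$
Q(\mathbf y,\mathbf x)\,\frac{\partial\mathbf F}{\partial y_i}=\mathbf B_i(\mathbf y,\mathbf x)\,\mathbf F,\qquad i=1,\dots,M. \tag{2}
$$
Here $Q$ and the entries of the matrices $\mathbf B_i$ are polynomials in $\mathbf x$ with coefficients analytic on $\Omega$, and $Q(\cdot,\mathbf x)\not\equiv0$ for each $\mathbf x\in\mathcal X$.

Normalizing constants play no role in (2). The case $K=1$ includes the gamma, beta, Student, inverse Gaussian, and lognormal families, and all Gaussian models whose mean and covariance are rational in $\mathbf x$. The case $K=2$ includes the Rice, noncentral chi-square, and skew-normal families. The system (2) is preserved under finite mixtures, by stacking the vectors $\mathbf F$, and under independent sampling, by taking their tensor product. In particular, i.i.d. sampling does not change $d$.

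An *annihilator* is a nonzero operator $L=\sum_{|\alpha|\le m}c_\alpha(\mathbf y)\partial^\alpha$, with coefficients analytic on $\Omega$, such that $Lf(\cdot;\mathbf x)=0$ for all $\mathbf x\in\mathcal X$. Its order $m$ is at least one because $f>0$. Let $L^*$ be its formal adjoint, and let
$$
\sigma_L(\mathbf y,\boldsymbol\xi)=(-1)^m\sum_{|\alpha|=m}c_\alpha(\mathbf y)\boldsymbol\xi^\alpha
$$
be the principal symbol of $L^*$. If $u$ has compact support in $\Omega$ and bounded weak derivatives up to order $m$, integration by parts gives
$$
\mathsf E_{\mathbf x}\{L^*u(\mathbf y)\}=0\qquad\text{for all }\mathbf x\in\mathcal X. \tag{3}
$$
The *characteristic cone* at $\mathbf y$ is
$$
\mathcal C(\mathbf y)=\{\boldsymbol\xi\in\mathbb R^M:\ \sigma_L(\mathbf y,\boldsymbol\xi)=0\text{ for every annihilator }L\}.
$$
The following result is proved in Appendix A.

**Lemma II.2.** *Consider an algebraic model of dimension $d<M$. For a.e. $\mathbf y$, the cone $\mathcal C(\mathbf y)$ contains only finitely many $d$-dimensional linear subspaces. In particular, an annihilator exists.*

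### C. Regular Statistics

ML estimators can jump between roots of the likelihood equation. The next definition allows for this.

**Definition II.3.** Let $\mathcal T$ be an analytic submanifold of a Euclidean space, with $1\le\dim\mathcal T<M$. A Borel map $T:\Omega\to\mathcal T$ is a *regular statistic* if there are countably many analytic submersions $T_\nu:U_\nu\to\mathcal T$, defined on open balls $U_\nu\subseteq\Omega$, such that a.e. $\mathbf y$ satisfies $\mathbf y\in U_\nu$ and $T(\mathbf y)=T_\nu(\mathbf y)$ for some $\nu$. The $T_\nu$ are called *branches*.

The statistic is *noncharacteristic* if the branches can be chosen so that each $U_\nu$ contains a point $\mathbf y$ at which the row space of the Jacobian $DT_\nu(\mathbf y)$ is not contained in $\mathcal C(\mathbf y)$.

For a single distribution, complements exist by a classical argument of Rokhlin [22].

**Lemma II.4.** *Let $T$ be regular and let $\mu$ be an absolutely continuous probability measure on $\Omega$. There is a statistic $U$ that, under $\mu$, is uniform on $[0,1)$ and independent of $T$, and such that $\mathbf y$ is almost surely a Borel function of $(T,U)$.*

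*Proof:* Let $\mu_t$ be the conditional law given $T=t$. The Borel set $Z=\{\mathbf y:\mu_{T(\mathbf y)}(\{\mathbf y\})>0\}$ meets every fiber of $T$ in a countable set. The fibers of $T_\nu$ have positive dimension, so $Z\cap\{T=T_\nu\}$ is null by Fubini's theorem in local coordinates. Hence almost every $\mu_t$ is atomless.

Identify $\Omega$ with $\mathbb R$ by a Borel isomorphism, let $G_t$ be the distribution function of $\mu_t$, and put $U=G_T(\mathbf y)$. Since $G_t$ is continuous, $U$ is conditionally uniform. The conditional quantile function recovers $\mathbf y$ almost surely. $\square$

Now let $\mathcal X$ be a $d$-dimensional analytic submanifold, with $d<M$, and let $f$ be analytic on $\Omega\times\mathcal X$. Derivatives in $\mathbf x$ are taken in local coordinates. A *likelihood root* is a Borel map $\hat{\mathbf x}:\Omega\to\mathcal X$ with $\nabla_{\mathbf x}\log f(\mathbf y;\hat{\mathbf x}(\mathbf y))=\mathbf 0$ a.e. An ML estimator that exists almost surely is a likelihood root. Let $\boldsymbol\Psi(\mathbf y;\mathbf x)$ be the $d\times M$ matrix of mixed second derivatives of $\log f$, and let $\mathbf H(\mathbf y;\mathbf x)$ be the Hessian of $\log f$ in $\mathbf x$.

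**Lemma II.5.** *Suppose that, for a.e. $\mathbf y$, the matrix $\boldsymbol\Psi(\mathbf y;\mathbf x)$ has rank $d$ for all $\mathbf x$. Then every likelihood root is a regular statistic. Along its branches, $\mathbf H$ is invertible and*
$$
DT_\nu(\mathbf y)=-(\mathbf H^{-1}\boldsymbol\Psi)(\mathbf y;T_\nu(\mathbf y)). \tag{4}
$$

*Proof:* The pairs $(\mathbf y,\mathbf x)$ at which $\nabla_{\mathbf x}\log f=\mathbf 0$ and $\boldsymbol\Psi$ has rank $d$ form an $M$-dimensional analytic manifold. Its projection onto $\Omega$ is a local diffeomorphism exactly where $\mathbf H$ is invertible. By Sard's theorem, $(\mathbf y,\hat{\mathbf x}(\mathbf y))$ lies in this part of the manifold for a.e. $\mathbf y$. By the implicit function theorem, this part is covered by countably many graphs of analytic maps satisfying (4). $\square$

## III. Construction of Ancillary Complements

### A. Two Lemmas

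The first lemma replaces a randomized label by a nonrandomized one, for all parameter values at once. It is proved in Appendix B.

**Lemma III.1.** *Suppose that an annihilator exists. For every rule $\mathbf p$ on an open set $W\subseteq\Omega$, there is a label $J$ on $W$ such that*
$$
\mathsf P_{\mathbf x}\{\mathbf y\in W,\ J=j\}=\int_W p_j(\mathbf y)f(\mathbf y;\mathbf x)\,d\mathbf y\qquad\text{for all }j\in\mathbb Z_k,\ \mathbf x\in\mathcal X .
$$

For a constant rule, this is the division of land in Fisher's parable. To obtain a complement, the label must in addition carry prescribed information about $\mathbf y$. The second lemma, proved in Appendix C, shows that it can carry *any* finite amount of information, in a form readable by an observer who knows $T$.

**Lemma III.2.** *Let $T$ be noncharacteristic, let $W\subseteq\Omega$ be open and nonempty, let $I:W\to\mathbb Z_k$ be Borel, and let $\delta>0$. There are a label $J:W\to\mathbb Z_k$ and a Borel map $q:\mathcal T\to\mathbb Z_k$ such that*
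$$
\mathsf P_{\mathbf x}\{J=j\,|\,W\}=\frac1k\quad\text{for all }j\text{ and }\mathbf x,\qquad\quad
\mathsf P_{\mathbf x_0}\{J\ne I+q(T)\,|\,W\}\le\delta .
$$

### B. Complements of Noncharacteristic Statistics

**Theorem III.3.** *Let $T$ be noncharacteristic, let $W\subseteq\Omega$ be open and nonempty, and let $\varepsilon>0$. There are an a.e. continuous statistic $A:W\to[0,1]$ and a Borel map $\Phi:\mathcal T\times[0,1]\to W$ such that, under $\mathsf P_{\mathbf x}\{\cdot\,|\,W\}$ for every $\mathbf x\in\mathcal X$:*

1. *$A$ is uniformly distributed;*
2. *$\mathbf y=\Phi(T,A)$ almost surely;*
3. *$(T,A)$ has a pdf on $\mathcal T\times[0,1]$.*

*Moreover, for $\mathbf x=\mathbf x_0$, the law of $(T,A)$ is within $\varepsilon$ of the product of its marginals in total variation.*

*Proof:* We first describe one refinement step. Let $W'\subseteq W$ be open and nonempty, let $\delta>0$, and put $\mu=\mathsf P_{\mathbf x_0}\{\cdot\,|\,W'\}$. Take $U$ from Lemma II.4 and set $I=\lfloor kU\rfloor$, where $k\ge2$ is a power of two. By martingale convergence, we can choose $k$ so large that $\mathbf y$ lies within $\delta$ of a Borel function of $(T,I)$ with $\mu$-probability at least $1-\delta$.

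Apply Lemma III.2 on $W'$. Under $\mu$, the variable $I+q(T)$ is uniform and independent of $T$. The label $J$ therefore has three properties.

- (a) $J$ is uniform under $\mathsf P_{\mathbf x}\{\cdot\,|\,W'\}$ for every $\mathbf x$.
- (b) With $\mu$-probability at least $1-2\delta$, $\mathbf y$ lies within $\delta$ of a Borel function of $(T,J)$.
- (c) The $\mu$-law of $(T,J)$ is within $\delta$, in total variation, of the product of its marginals.

We now build a tree of open sets $W_w$ and closed intervals $\Lambda_w$, starting from $W$ and $[0,1]$. At a node $w$ of depth $n\ge0$, apply the refinement step to $W_w$ with $\delta_n=\varepsilon2^{-n-1}$. The children of $W_w$ are the interiors of the sets $\{J=j\}$. The children of $\Lambda_w$ are its $k$ consecutive subintervals of equal length.

The sets at each depth are disjoint and cover $W$ up to a null set. By (a), at depth $n$,
$$
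\mathsf P_{\mathbf x}\{W_w\,|\,W\}=|\Lambda_w|\le2^{-n}\qquad\text{for all }\mathbf x. \tag{5}
$$
Almost every $\mathbf y$ belongs to a set $W_{w_n(\mathbf y)}$ at every depth $n$. For such $\mathbf y$, let $A(\mathbf y)$ be the common point of the intervals $\Lambda_{w_n(\mathbf y)}$. For any other $\mathbf y$, let $A(\mathbf y)$ be the left endpoint of the last interval reached. Then $A(W_w)\subseteq\Lambda_w$ for all $w$. Since the $W_w$ are open, $A$ is continuous a.e., and (5) proves assertion 1.

Almost surely, $A$ is not an endpoint of any $\Lambda_w$, so it determines every $w_n(\mathbf y)$. By (b) and the Borel–Cantelli lemma, $\mathbf y$ is $\mathsf P_{\mathbf x_0}$-a.e. on $W$ a limit of Borel functions of $(T,A)$. All $\mathsf P_{\mathbf x}$ have the same null sets, and assertion 2 follows.

Finally, given $\mathbf y$, draw an auxiliary variable $A_n$ uniformly from $\Lambda_{w_n(\mathbf y)}$. Let $\Pi_n$ be the law of $(T,A_n)$ under $\mathsf P_{\mathbf x_0}\{\cdot\,|\,W\}$. Then $\Pi_0$ is the product of the law of $T$ and the uniform law, and $\Pi_n\ll\Pi_0$. Applying (c) at each node of depth $n$ shows that $\Pi_n$ and $\Pi_{n+1}$ are within $\delta_n$ in total variation.

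Hence $\Pi_n$ converges in total variation to a law $\Pi\ll\Pi_0$ within $\varepsilon$ of $\Pi_0$. Since $|A_n-A|\le2^{-n}$, this limit is the law of $(T,A)$. The law of $T$ has a pdf because the branches are submersions. This proves the last claim and assertion 3 at $\mathbf x_0$. Assertion 3 for all $\mathbf x$ follows from the equivalence of the $\mathsf P_{\mathbf x}$. $\square$

**Corollary III.4.** *In an algebraic model of dimension $d<M$, Theorem III.3 applies to the scalar statistic $\mathbf c^T\mathbf y$ for a.e. $\mathbf c\in\mathbb R^M$. It also applies to every regular statistic with $\dim\mathcal T>d$.*

*Proof:* By Lemma II.2 there is an annihilator $L$, and $\sigma_L(\cdot,\mathbf c)\not\equiv0$ for a.e. $\mathbf c$. This gives the first claim. The second follows from the same lemma, since a subspace of dimension greater than $d$ contains infinitely many $d$-dimensional subspaces. $\square$

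The ML estimator has dimension exactly $d$, the borderline case of this corollary. It requires a separate argument.

## IV. ML Estimation from i.i.d. Observations

### A. Main Result

Let $\mathbf y=(\mathbf y_1,\dots,\mathbf y_n)$ consist of i.i.d. observations with pdf $f_1(\cdot;\mathbf x)$ on a connected open set $\mathcal Y\subseteq\mathbb R^D$. We call the model *regular* if the following hold.

- $\mathcal X$ is a connected $d$-dimensional analytic submanifold of $\mathbb R^N$.
- $f_1$ is positive and analytic on $\mathcal Y\times\mathcal X$.
- At each $\mathbf x$, no nontrivial linear combination of the $d$ entries of $\nabla_{\mathbf x}\log f_1(\cdot;\mathbf x)$ is constant on $\mathcal Y$.

The third condition holds whenever the score has a nonsingular covariance matrix. We call the model *flat* if it is an exponential family with a $d$-dimensional natural statistic, i.e.,
$$
f_1(\mathbf v;\mathbf x)=\exp\!\big(\boldsymbol\phi^T(\mathbf v)\mathbf u(\mathbf x)-\kappa(\mathbf x)\big)h(\mathbf v),\qquad\boldsymbol\phi:\mathcal Y\to\mathbb R^d. \tag{6}
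$$

**Theorem IV.1.** *Consider $n\ge2d+1$ i.i.d. observations from a regular model that is algebraic of dimension $d$. Let $\hat{\mathbf x}$ be a likelihood root that is symmetric in the observations.*

1. *If the model is flat, then $\hat{\mathbf x}$ is sufficient.*
2. *Otherwise, $\hat{\mathbf x}$ is noncharacteristic, and there is a symmetric, a.e. continuous statistic $A$ with the following properties under every $\mathsf P_{\mathbf x}$. The statistic $A$ is uniform on $[0,1]$, the pair $(\hat{\mathbf x},A)$ has a pdf, and the sample is almost surely a permutation of $\Phi(\hat{\mathbf x},A)$ for a fixed Borel map $\Phi$.*

*In both cases, $\hat{\mathbf x}$ has an ancillary complement.*

A proof is given in Appendix D. A simple example is the equal-weight mixture of $\mathcal N(0,1)$ and $\mathcal N(x,1)$, with $x\in\mathbb R$. This model is regular, algebraic, and not flat, and its ML estimator always exists. The second case therefore applies for all $n\ge3$.

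In some models, the ML estimator exists only on a Borel subset $E$ of $\Omega$. Outside $E$, it can be replaced by a generic linear map into $\mathbb R^d$ followed by a local parametrization of $\mathcal X$. In a nonflat model, the resulting statistic is noncharacteristic by Appendix D and Corollary III.4. Thus there is still an exactly ancillary $A$ such that $(\hat{\mathbf x},A)$ determines the sample a.e. on $E$.

### B. Consequences for MVE

**Corollary IV.2.** *In the second case of Theorem IV.1, the conditional pdf of $\hat{\mathbf x}$ given $A=a$ is*
$$
p(\mathbf t\,|\,a;\mathbf x)=w(\mathbf t,a)\,f(\Phi(\mathbf t,a);\mathbf x), \tag{7}
$$
*where $w$ does not depend on $\mathbf x$. Let $R_a$ and $\mathbf J_a$ be the kernel and the Fisher information matrix formed from (7). Whenever the kernel $R$ and the Fisher information $\mathbf J$ of the full sample are finite,*
$$
R(\mathbf x_1,\mathbf x_2)=\int_0^1R_a(\mathbf x_1,\mathbf x_2)\,da,\qquad
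\mathbf J(\mathbf x)=\int_0^1\mathbf J_a(\mathbf x)\,da . \tag{8}
$$
*The pair $(\hat{\mathbf x},A)$ then has the same RKHS and the same Barankin bounds as $\mathbf y$.*

*Proof:* The likelihood ratio is symmetric, so it equals $\rho(\Phi(\hat{\mathbf x},A),\mathbf x)$ a.e. The pdf of $(\hat{\mathbf x},A)$ at $\mathbf x$ is therefore its pdf at $\mathbf x_0$ times $\rho(\Phi(\mathbf t,a),\mathbf x)$. Since $A$ is uniform, this is also the conditional pdf, which proves (7). Thus the conditional likelihood ratios and scores coincide with those of the full sample, and Fubini's theorem gives (8). The last assertion follows from [1, Theorem IV.2]. $\square$

For each $\mathbf x$, the function (7) integrates to one for a.e. $a$. If the pdfs $f(\cdot;\mathbf x)$ have an integrable majorant locally in $\mathbf x$, the exceptional set can be chosen independently of $\mathbf x$. This follows by dominated convergence from a countable dense set of parameters.

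The construction also yields a counterpart of the classical fact that only exponential families admit estimators attaining the Cramér–Rao bound.

**Corollary IV.3.** *Under the assumptions of Theorem IV.1, suppose that every bounded function of $\hat{\mathbf x}$ is a UMV estimator. Then the model is flat.*

*Proof:* Otherwise, apply Lemma III.2 to $T=\hat{\mathbf x}$, with $W=\Omega$, $k=2$, $I=0$, and $\delta=1/10$. The estimators $\hat g=1_{\{q(\hat{\mathbf x})=0\}}$ and $\hat g-1_{\{J=0\}}+1/2$ have the same mean function. At $\mathbf x_0$, the first has variance at least $1/4-\delta^2$ and the second has variance at most $\delta$. So $\hat g$ is not a UMV estimator. $\square$

## V. Curved Exponential Families

### A. Algebraic Parameter Sets

In an exponential family, one wants the complement to be a function of the natural statistic. We therefore take this statistic as the observation, so that $M=N$ and
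$$
f(\mathbf y;\mathbf x)=\exp\!\big(\mathbf y^T\mathbf x-\kappa(\mathbf x)\big)h(\mathbf y), \tag{9}
$$
with $h$ positive and analytic on $\Omega$.

**Theorem V.1.** *Let $\mathcal X$ be a connected $d$-dimensional analytic submanifold of the interior of the natural parameter space, with $1\le d<N$. Suppose that $\mathcal X$ lies in an algebraic set of dimension $d$, and let $\hat{\mathbf x}$ be a likelihood root. If $\mathcal X$ lies in a $d$-dimensional affine subspace, then $\hat{\mathbf x}$ is sufficient. Otherwise, Theorem III.3 applies to $T=\hat{\mathbf x}$.*

*Proof:* The likelihood equation says that $\mathbf y-\nabla\kappa(\hat{\mathbf x})$ is orthogonal to the tangent space of $\mathcal X$ at $\hat{\mathbf x}$. In the affine case, $\hat{\mathbf x}$ thus determines the projection of $\mathbf y$ onto this fixed space, and that projection is sufficient.

In general, the model is algebraic because $h\,\partial_if=(hx_i+\partial_ih)f$. The row space of $\boldsymbol\Psi(\mathbf y;\mathbf x)$ is the tangent space at $\mathbf x$, so Lemma II.5 applies.

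We claim that $\mathcal C(\mathbf y)$ does not depend on $\mathbf y$. Given an annihilator $L$, write $L\circ h=P_{\mathbf y}(\partial)$, where $P_{\mathbf y}$ is a polynomial for each $\mathbf y$. By (9), every $P_{\mathbf y}$ vanishes on $\mathcal X$. Fix $\mathbf y_1$ with $\sigma_L(\mathbf y_1,\cdot)\not\equiv0$. Then $P_{\mathbf y_1}(\partial)\circ h^{-1}$ is an annihilator, and its principal symbol at every point is a positive multiple of $\sigma_L(\mathbf y_1,\cdot)$. This proves the claim.

If some branch violated the condition in Definition II.3, then by (4) the tangent spaces of $\mathcal X$ over an open subset would all lie in this fixed cone. By Lemma II.2 and continuity, they would be locally constant. An open part of $\mathcal X$, and by analyticity all of $\mathcal X$, would then lie in a $d$-dimensional affine subspace. $\square$

As an example, consider $n\ge1$ i.i.d. bivariate normal pairs $(v_i,v_i')$ with standard marginals and unknown correlation $\varrho\in(-1,1)$. The minimal sufficient statistic
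$$
\mathbf y=\Big(\sum_i(v_i+v_i')^2,\ \sum_i(v_i-v_i')^2\Big)
$$
has a pdf of the form (9) on the positive quadrant, with $h(\mathbf y)=(y_1y_2)^{n/2-1}$ and $x_{1,2}=-1/(4(1\pm\varrho))$. The parameter lies on the hyperbola $x_1+x_2+8x_1x_2=0$. The ML estimator exists because the likelihood tends to zero as $\varrho\to\pm1$. Theorem V.1 therefore gives an ancillary function of $\mathbf y$, as asked for in [16], which in addition restores $\mathbf y$ when combined with the ML estimator.

### B. A Nonalgebraic Parameter Set

**Proposition V.2.** *Let the observations be i.i.d. $\mathcal N(\mathbf x,\mathbf I_2)$, with*
$$
\mathcal X=\big\{\big(s,(1+s^2)^{\sqrt2}\big):s\in\mathbb R\big\}.
$$
*This model is regular, but its ML estimator has no ancillary complement for any sample size.*

*Proof:* Regularity is immediate. The ML estimator is a nearest point of the closed curve $\mathcal X$ to the sample mean $\mathbf z$. It is unique a.e., so we may regard it as a function of $\mathbf z$.

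Let $b$ be bounded with $\mathsf E_{\mathbf x}\{b(\mathbf z)\}=0$ on $\mathcal X$. Then the entire function
$$
G(\mathbf x)=\int b(\mathbf z)\exp\!\big(n\mathbf x^T\mathbf z-n\|\mathbf z\|^2/2\big)\,d\mathbf z
$$
vanishes on $\mathcal X$. Analytic continuation in $s$, going $l$ times around the point $\mathrm i$, gives
$$
G\big(s,e^{2\pi\mathrm il\sqrt2}(1+s^2)^{\sqrt2}\big)=0\qquad\text{for all }s\in\mathbb R,\ l\in\mathbb Z .
$$
For fixed $s$, these zeros accumulate. Hence $G\equiv0$ and $b=0$ a.e., so $\mathbf z$ is boundedly complete and sufficient. By Basu's theorem [11], every ancillary statistic $A$ is independent of $\mathbf z$.

Suppose that $(\hat{\mathbf x},A)$ is sufficient. The likelihood ratios determine $\mathbf z$, because $\mathcal X$ is not contained in a line. Hence $\mathbf z=\mathsf E\{\mathbf z\,|\,\hat{\mathbf x},A\}=\mathsf E\{\mathbf z\,|\,\hat{\mathbf x}\}$ is a function of $\hat{\mathbf x}$. But $\hat{\mathbf x}$ is a regular statistic of $\mathbf z$ by Lemma II.5, so Lemma II.4 gives a uniformly distributed function of $\mathbf z$ that is independent of $\hat{\mathbf x}$. This is a contradiction. $\square$

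## VI. Conclusion

In regular algebraic models, the information lost by the ML estimator can be recovered exactly by conditioning on an ancillary statistic, once there are $2d+1$ observations. The estimation problem becomes a mixture, with parameter-free weights, of problems with a $d$-dimensional observation, and its kernel is the average of their kernels. Analyticity alone does not suffice.

The construction also limits what can be deduced from exact ancillarity and joint sufficiency. By Theorem III.3, a complement can be almost independent of the estimator at any chosen parameter value. It need not indicate the precision of the estimate there, as Fisher's configuration does in location models. Selecting a complement for practical inference therefore requires further criteria.

Three questions remain open here: which algebraic models admit smooth complements, whether the bound $2d+1$ can be lowered, and whether the conditional models can be made complete, so that conditional UMV estimators always exist.

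## Appendix A: Proof of Lemma II.2

Let $e$ bound the degrees in $\mathbf x$ of $Q$ and the $\mathbf B_i$. Differentiating (2) gives $Q^{|\alpha|}\partial^\alpha\mathbf F=\mathbf B_\alpha\mathbf F$, where $\mathbf B_{\mathbf 0}$ is the identity and
$$
\mathbf B_{\alpha+\mathbf e_i}=Q\,\partial_i\mathbf B_\alpha+\mathbf B_\alpha\mathbf B_i-|\alpha|(\partial_iQ)\mathbf B_\alpha .
$$
By induction, $\mathbf B_\alpha$ has degree at most $e|\alpha|$ in $\mathbf x$. For $|\alpha|\le r$, we can thus write $Q^r\partial^\alpha f=\mathbf s_\alpha^T\mathbf F$, with $\mathbf s_\alpha$ of degree at most $er$.

The Hilbert function of a $d$-dimensional algebraic set is $O(r^d)$ [23, Ch. 9]. So the polynomials of degree at most $er$, restricted to $\mathcal X$, span a space of dimension $O(r^d)$. Expanding in a basis of this space identifies each $\mathbf s_\alpha$ with a list of $O(r^d)$ analytic functions on $\Omega$.

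Let $\mathbb F$ be the field of fractions of the analytic functions on $\Omega$. After clearing denominators, a nontrivial $\mathbb F$-linear relation among these lists gives an operator $L$ with $Q^rLf=0$. Since $Q(\cdot,\mathbf x)\not\equiv0$, this operator is an annihilator. Let $H(r)$ be the dimension over $\mathbb F$ of the operators of order at most $r$, modulo the span of the annihilators of order at most $r$. We have shown that $H(r)\le Cr^d$ for $r\ge1$, with a constant $C$. Consequently,
$$
H(r)-H(r-1)\le2dC\,r^{d-1} \tag{10}
$$
for infinitely many $r$.

The left side of (10) is the codimension, among forms of degree $r$ in $\boldsymbol\xi$ over $\mathbb F$, of the span of the principal symbols of annihilators of order $r$. For each $r$, choose a basis of this span consisting of such symbols. Outside the zero set of a nonzero analytic minor, the basis remains linearly independent when evaluated at $\mathbf y$. Fix $\mathbf y$ outside these countably many null sets.

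Suppose that $\mathcal C(\mathbf y)$ contains distinct $d$-dimensional subspaces $V_1,\dots,V_s$. For each $i$, choose a product $\pi_i$ of $s-1$ linear forms that vanishes on all $V_j$ with $j\ne i$, but not identically on $V_i$. Multiplying the $\pi_i$ by arbitrary forms of degree $r-s+1$ shows that the restriction of forms of degree $r$ to $\bigcup_iV_i$ has rank at least $s\binom{r-s+d}{d-1}$. All the principal symbols at $\mathbf y$ lie in the kernel of this restriction. Hence
$$
s\binom{r-s+d}{d-1}\le2dC\,r^{d-1}
$$
for infinitely many $r$, which gives $s\le2C\,d!$.

Since $M>d$, the space $\mathbb R^M$ has infinitely many $d$-dimensional subspaces. Thus $\mathcal C(\mathbf y)\ne\mathbb R^M$, and an annihilator exists. $\square$

## Appendix B: Proof of Lemma III.1

We add terms $L^*\mathbf u$ to the rule, which by (3) do not change its integrals. Each round of additions makes the rule deterministic on a fixed fraction of the remaining set.

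Fix an annihilator $L$ of order $m$ and write $\sigma=\sigma_L$. The vectors $\boldsymbol\xi$ with $\sigma(\cdot,\boldsymbol\xi)\not\equiv0$ form a dense cone. We can therefore choose such vectors $\boldsymbol\xi_0,\dots,\boldsymbol\xi_M$ so that
$$
\Delta=\{\mathbf t:\boldsymbol\xi_i^T\mathbf t\le1\text{ for }i=0,\dots,M\}
$$
is a compact simplex inside the open unit ball $\mathcal B$.

The set where all $\sigma(\mathbf y,\boldsymbol\xi_i)$ are nonzero is open and has full measure in $\Omega$. By Vitali's covering theorem, $W$ is, up to a null set, a countable disjoint union of open balls with closures in this set. It suffices to treat each ball separately. We may thus assume that $W$ is bounded, that the coefficients of $\sigma$ are bounded on $W$, and that the $|\sigma(\cdot,\boldsymbol\xi_i)|$ are bounded away from zero on $W$.

*Step 1: A profile for frozen coefficients.* Choose cutoffs $\chi$ and $\zeta$ supported in $\mathcal B$, with $\chi=1$ near $\Delta$ and $\zeta=1$ near $\operatorname{supp}\chi$. For $\delta>0$, define $G_\delta$ by
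$$
G_\delta^{(m)}=1_{[-\delta,\delta]},\qquad G_\delta(0)=\dots=G_\delta^{(m-1)}(0)=0 .
$$
Then $G_\delta(s)=s^m/m!$ for $|s|\le\delta$, and its derivatives of orders $0,\dots,m-1$ are $O(\delta)$ on bounded sets. For $\mathbf y_0\in W$ and $\eta>0$, put $\sigma_0=\sigma(\mathbf y_0,\cdot)$ and
$$
\psi(\mathbf t)=\chi(\mathbf t)\frac{G_\delta(\boldsymbol\xi_0^T\mathbf t)}{\sigma_0(\boldsymbol\xi_0)}
-\eta\,\zeta(\mathbf t)\sum_{i=0}^M\frac{(\boldsymbol\xi_i^T\mathbf t-1)_+^m}{m!\,\sigma_0(\boldsymbol\xi_i)} .
$$
This function is piecewise analytic and has bounded weak derivatives up to order $m$. By the Leibniz rule, $\beta=\sigma_0(\partial)\psi$ satisfies, a.e.,
$$
\beta=\chi\,1_{\{|\boldsymbol\xi_0^T\mathbf t|\le\delta\}}-\eta\,\zeta\,\#\{i:\boldsymbol\xi_i^T\mathbf t>1\}+\delta E_1+\eta E_2 .
$$
Here $|E_1|,|E_2|\le C$, with $C\ge1$ independent of $\mathbf y_0$, $\delta$, and $\eta$. The term $E_1$ vanishes on $\Delta$ and outside $\operatorname{supp}\chi$, and $E_2$ vanishes on $\operatorname{supp}\chi$.

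Let $S=\Delta\cap\{|\boldsymbol\xi_0^T\mathbf t|\le\delta\}$. Then, a.e.:

- $\beta=1$ on $S$, and $\beta=0$ on $\Delta\setminus S$;
- $-(M+1)\eta-C\delta\le\beta\le1-\eta+C\delta$ on $\operatorname{supp}\chi\setminus\Delta$;
- $|\beta|\le(M+1+C)\eta$ outside $\operatorname{supp}\chi$.

With $\eta=1/(2k(M+2+C))$ and $\delta=\eta/(2C)$, we obtain
$$
-1/k\le\beta\le1-\eta/2\qquad\text{a.e. outside }S. \tag{11}
$$
The fraction $\theta=|S|/|\mathcal B|>0$ depends neither on $\mathbf y_0$ nor on the rule.

*Step 2: An exact local modification.* Let the rule $\mathbf p$ be analytic and positive near $\mathbf y_0$. Choose $j$ with $p_j(\mathbf y_0)\ge1/k$, and put $\mathbf b=\mathbf e_j-\mathbf p$.

Since $\sigma_0(\boldsymbol\xi_0)\ne0$, the Cauchy–Kovalevskaya theorem [24, Sec. 9.4] applies. It gives a unique analytic solution of $L^*\mathbf v=\mathbf b$ near $\mathbf y_0$ whose derivatives of orders less than $m$ vanish on the hyperplane $\boldsymbol\xi_0^T(\mathbf y-\mathbf y_0)=0$. By uniqueness, the entries of $\mathbf v$ sum to zero.

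The function $\mathbf v$ is divisible by $(\boldsymbol\xi_0^T(\mathbf y-\mathbf y_0))^m$, and the equation at $\mathbf y_0$ determines the value of the quotient there. Thus, as $r\to0$,
$$
\mathbf v_r(\mathbf t)=r^{-m}\mathbf v(\mathbf y_0+r\mathbf t)\ \longrightarrow\
\mathbf v_0(\mathbf t)=\mathbf b(\mathbf y_0)\frac{(\boldsymbol\xi_0^T\mathbf t)^m}{m!\,\sigma_0(\boldsymbol\xi_0)}
$$
in $C^m(\overline{\mathcal B})$. Define $\mathbf u$, supported in $\mathbf y_0+r\mathcal B$, by
$$
\mathbf u(\mathbf y_0+r\mathbf t)=r^m\big[\mathbf b(\mathbf y_0)\psi(\mathbf t)+\chi(\mathbf t)(\mathbf v_r(\mathbf t)-\mathbf v_0(\mathbf t))\big],
$$
and let $\mathbf p'=\mathbf p+L^*\mathbf u$. This function is piecewise analytic, and its entries sum to one.

On $\mathbf y_0+rS$ we have $\mathbf u=\mathbf v$, so $\mathbf p'=\mathbf e_j$ a.e. there. After rescaling, the lower-order terms of $L^*$ and the variation of its leading coefficients contribute $O(r)$. Therefore, uniformly for a.e. $\mathbf t\in\mathcal B$,
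$$
\mathbf p'(\mathbf y_0+r\mathbf t)=(1-\beta(\mathbf t))\,\mathbf p(\mathbf y_0)+\beta(\mathbf t)\,\mathbf e_j+o(1).
$$
By (11), outside $S$ the $j$th entry of the main term is at least $1/k^2$, and each other entry $l$ is at least $\eta p_l(\mathbf y_0)/2$. Hence, for all sufficiently small $r$, $\mathbf p'$ is a rule on $\mathbf y_0+r(\mathcal B\setminus S)$.

*Step 3: Iteration.* Start with $W_0=W$. Given a rule on an open set $W_n$, Vitali's theorem provides finitely many disjoint closed balls in $W_n$ that cover at least half of its measure and to which Step 2 applies. Modify the rule in these balls. Obtain $W_{n+1}$ by removing the compact polytopes $\mathbf y_0+rS$, and set $J=j$ on each polytope where the value $\mathbf e_j$ was reached.

Then $|W_{n+1}|\le(1-\theta/2)|W_n|$. The interiors of all the removed polytopes therefore have full measure in $W$, and $J$ is a label. The modified functions converge boundedly and a.e. to $\mathbf e_J$. By (3), their integrals against every $f(\cdot;\mathbf x)$ equal those of $\mathbf p$. Dominated convergence completes the proof. $\square$

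## Appendix C: Proof of Lemma III.2

We may assume $\delta<1$. Put $\eta=\delta/3$ and $\mu=\mathsf P_{\mathbf x_0}\{\cdot\,|\,W\}$.

For each branch, there are an annihilator $L_\nu$ and a point $\mathbf y_\nu$ such that $\sigma_{L_\nu}(\mathbf y_\nu,DT_\nu(\mathbf y_\nu)^T\mathbf c)$ is a nonzero polynomial in $\mathbf c$. Choose $\mathbf c$ outside the countably many zero sets, and put $\tau_\nu=\mathbf c^TT_\nu$. The analytic function
$$
s_\nu(\mathbf y)=\sigma_{L_\nu}(\mathbf y,\nabla\tau_\nu(\mathbf y))
$$
is then nonzero a.e. on $U_\nu$.

By inner regularity, there are finitely many disjoint compact sets $K_l\subset W$ with $\mu(\bigcup_lK_l)\ge1-\eta$ and the following property. On $K_l$, the map $I$ has a constant value $i_l\in\{0,\dots,k-1\}$, the statistic $T$ agrees with one branch, and the corresponding $s_\nu$ does not vanish. Denote the data of this branch by $\tau_l$, $s_l$, $L_l$, and let $m_l$ be the order of $L_l$.

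Choose neighborhoods $N_l\supset K_l$ that are finite unions of open balls and have disjoint closures in $W$, on which $s_l$ is defined and nonzero. Let $\chi_l$ be a cutoff supported in $N_l$ and equal to one on $K_l$.

The function $\boldsymbol\omega(s)=\mathbf e_{\lfloor s\rfloor\bmod k}-\mathbf 1/k$ is periodic with mean zero. Let $\boldsymbol\omega_m$ be its $m$-fold periodic primitive with mean zero. It is bounded and piecewise polynomial, and its entries sum to zero. For $\lambda\ge1$, define
$$
\mathbf u_l=\frac{\chi_l\,\boldsymbol\omega_{m_l}(\lambda\tau_l+i_l)}{\lambda^{m_l}s_l},\qquad
\mathbf p=\frac{\mathbf 1}{k}+(1-\eta)\sum_lL_l^*\mathbf u_l .
$$
Since $\nabla\tau_l\ne\mathbf 0$ on $\overline{N_l}$, these functions are piecewise analytic. In $L_l^*\mathbf u_l$, every term is $O(1/\lambda)$ except those in which $m_l$ derivatives fall on $\boldsymbol\omega_{m_l}$. Thus, uniformly a.e.,
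$$
L_l^*\mathbf u_l=\chi_l\,\boldsymbol\omega(\lambda\tau_l+i_l)+O(1/\lambda).
$$

Define a label $J_0$ by $J_0=i_l+\lfloor\lambda\tau_l\rfloor\bmod k$ on $N_l$, and $J_0=0$ elsewhere. Every entry of $\mathbf p$ is at least $\eta/k-O(1/\lambda)$. On $\bigcup_lK_l$, the entry with index $J_0$ is $1-\eta+\eta/k+O(1/\lambda)$. Fix $\lambda$ so large that $\mathbf p$ is a rule and that $p_{J_0}\ge1-\eta$ a.e. on $\bigcup_lK_l$.

Apply Lemma III.1 to $\mathbf p$ separately on the interior of each set $\{J_0=i\}$, and let $J$ be the resulting label on $W$. By (3),
$$
\mathsf P_{\mathbf x}\{\mathbf y\in W,\ J=j\}=\int_Wp_jf(\cdot;\mathbf x)\,d\mathbf y=\frac{\mathsf P_{\mathbf x}\{W\}}{k}\qquad\text{for all }j\text{ and }\mathbf x .
$$
Because the lemma was applied on each level set of $J_0$,
$$
\mu\{J=J_0\}=\int p_{J_0}\,d\mu\ge(1-\eta)^2 .
$$
Finally, put $q(t)=\lfloor\lambda\mathbf c^Tt\rfloor\bmod k$. Then $J_0=I+q(T)$ on $\bigcup_lK_l$, and so $\mu\{J\ne I+q(T)\}\le3\eta=\delta$. $\square$

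## Appendix D: Proof of Theorem IV.1

Here $\Omega=\mathcal Y^n$ and $M=nD$. The matrix $\boldsymbol\Psi(\mathbf y;\mathbf x)$ consists of $n$ blocks $\boldsymbol\Psi_1(\mathbf y_i;\mathbf x)$ of size $d\times D$. By regularity and the connectedness of $\mathcal Y$, the rows of $\boldsymbol\Psi_1(\cdot;\mathbf x)$ are linearly independent functions for every $\mathbf x$.

We will use an elementary fact: if $l$ vector-valued functions are linearly independent, then so are their restrictions to a suitable set of $l$ points.

*Step 1: The flat case.* In a flat model, the log-likelihood ratios of one observation, together with the constants, span a space of dimension at most $d+1$. Expanding them in a basis of this space that includes the constant one gives a representation (6) with analytic $\mathbf u$ and $\kappa$. By regularity, $D\mathbf u$ is injective, and hence invertible. The likelihood equation reads
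$$
\sum_i\boldsymbol\phi(\mathbf y_i)=n\,\big(D\mathbf u(\hat{\mathbf x})^T\big)^{-1}\nabla\kappa(\hat{\mathbf x}).
$$
So $\hat{\mathbf x}$ determines the natural statistic and is sufficient. From now on, assume that the model is not flat.

*Step 2: The likelihood root is regular.* We verify the hypothesis of Lemma II.5 by a dimension count similar to that in [25]. Work in one of countably many charts of $\mathcal X$. For a unit vector $\mathbf c\in\mathbb R^d$, put
$$
G(\mathbf v,\mathbf x,\mathbf c)=\|\mathbf c^T\boldsymbol\Psi_1(\mathbf v;\mathbf x)\|^2 .
$$
This function is analytic and, for each $(\mathbf x,\mathbf c)$, not identically zero in $\mathbf v$.

If $\boldsymbol\Psi(\mathbf y;\mathbf x)$ has rank less than $d$, there is a $\mathbf c$ with $G(\mathbf y_i,\mathbf x,\mathbf c)=0$ for all $i$. Each of these zeros has finite order in $\mathbf v$. Hence there are multi-indices $\alpha_i$ such that
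$$
\partial_{\mathbf v}^{\alpha_i}G(\mathbf y_i,\mathbf x,\mathbf c)=0,\qquad
\nabla_{\mathbf v}\partial_{\mathbf v}^{\alpha_i}G(\mathbf y_i,\mathbf x,\mathbf c)\ne\mathbf 0,\qquad i=1,\dots,n .
$$
For fixed $\alpha_1,\dots,\alpha_n$, these conditions define a manifold of triples $(\mathbf y,\mathbf x,\mathbf c)$ of dimension $M+2d-1-n<M$. Its projection onto $\Omega$ is null. There are countably many choices of multi-indices, so Lemma II.5 applies.

*Step 3: Every branch is noncharacteristic.* Suppose instead that the row space of $DT_\nu(\mathbf y)$ lies in $\mathcal C(\mathbf y)$ for all $\mathbf y\in U_\nu$. We will deduce that the model is flat.

At a point of $U_\nu$, select $d$ observations whose blocks in $\boldsymbol\Psi(\mathbf y;T_\nu(\mathbf y))$ have joint rank $d$. Let $\mathbf y'$ collect the other $n-d\ge d+1$ observations. By (4), the map $\mathbf y\mapsto(\mathbf y',T_\nu(\mathbf y))$ is a submersion at this point. Its image thus contains a product $U'\times\mathcal X'$ of nonempty open sets. In other words, we can move the estimate freely while holding $\mathbf y'$ fixed.

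Let $f'$, $\boldsymbol\Psi'$, and $\mathcal C'$ refer to the model with observation $\mathbf y'$. This model is algebraic of dimension $d$, and its observation has dimension greater than $d$. Each of its annihilators, acting on $\mathbf y'$ alone, also annihilates $f$. Our supposition and (4) therefore imply
$$
V(\mathbf y',\mathbf x)\subseteq\mathcal C'(\mathbf y')\qquad\text{for all }(\mathbf y',\mathbf x)\in U'\times\mathcal X', \tag{12}
$$
where $V(\mathbf y',\mathbf x)$ is the row space of $\boldsymbol\Psi'(\mathbf y';\mathbf x)$.

Fix $\mathbf x_1\in\mathcal X'$. By the elementary fact and analyticity, $V(\mathbf y',\mathbf x_1)$ has dimension $d$ for a.e. $\mathbf y'$. Take such a $\mathbf y'\in U'$ for which Lemma II.2 also holds. Near $\mathbf x_1$, the spaces $V(\mathbf y',\mathbf x)$ form a continuous family of $d$-dimensional subspaces. By (12), this family takes only finitely many values, so it is constant near $\mathbf x_1$.

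Now $V(\mathbf y',\mathbf x)$ is the image of the differential of the analytic map $\mathbf x\mapsto\nabla_{\mathbf y'}\log f'(\mathbf y';\mathbf x)$. It follows that
$$
\nabla_{\mathbf y'}\log f'(\mathbf y';\mathbf x)-\nabla_{\mathbf y'}\log f'(\mathbf y';\mathbf x_1)\in V(\mathbf y',\mathbf x_1) \tag{13}
$$
for $\mathbf x$ near $\mathbf x_1$. Since $\mathcal X$ is connected, (13) holds for all $\mathbf x\in\mathcal X$.

Fix $\mathbf x$, and put
$$
\ell=\log f_1(\cdot;\mathbf x)-\log f_1(\cdot;\mathbf x_1),\qquad
\boldsymbol\phi=\nabla_{\mathbf x}\log f_1(\cdot;\mathbf x_1).
$$
By (13), the $d+1$ functions $\nabla\ell,\nabla\phi_1,\dots,\nabla\phi_d$ become linearly dependent when restricted to the points listed in $\mathbf y'$, for a.e. $\mathbf y'\in U'$. The relevant minors are analytic, so the same is true for every $\mathbf y'\in\mathcal Y^{n-d}$.

Since $n-d\ge d+1$, the elementary fact shows that these functions are linearly dependent on $\mathcal Y$. The $\nabla\phi_i$ are independent, so $\ell$ is a linear combination of $1,\phi_1,\dots,\phi_d$. As $\mathbf x$ was arbitrary, the model has the form (6), a contradiction.

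*Step 4: The complement.* Let $W$ be the open set on which the first coordinates of $\mathbf y_1,\dots,\mathbf y_n$ are strictly increasing. Its $n!$ permuted copies cover $\Omega$ up to a null set. Apply Theorem III.3 to $\hat{\mathbf x}$ on $W$, and extend $A$ by symmetry. The law of $(\hat{\mathbf x},A)$ under $\mathsf P_{\mathbf x}$ equals its law under $\mathsf P_{\mathbf x}\{\cdot\,|\,W\}$, and $\Phi(\hat{\mathbf x},A)$ is almost surely the ordered sample. This proves the theorem. $\square$
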